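\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\bD}{\bm{\Delta}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Magnetic end point of the runaway flow for disordered and
interacting electrons in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We follow the runaway flow of Finkelstein's sigma model for spin-1/2
electrons in two dimensions to its end, in the limit of large
conductance $g$. Spin fluctuations become much slower than diffusons.
This delays the feedback of the frequency renormalization $z$ and
supplies a small parameter, $1/\ln g$. For any repulsive interaction
the paramagnet becomes unstable at a finite $z\sim(g/\ln g)^3$, and the
magnetization becomes a classical field. We obtain its energy
functional and the spin splitting of the ferromagnetic saddle point,
which at weak coupling is a power of the interaction. The average spin
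stiffness of this saddle vanishes at leading order, while its variance
does not, so the uniform ferromagnet is unstable against local twists.
\end{abstract}

\maketitle

The ground state of a weakly disordered two-dimensional (2D) metal with
repulsive interactions and spin rotation symmetry has been an open
problem for four decades. Under the renormalization group (RG), the
triplet coupling and the frequency renormalization $z$ diverge at a
finite length while the resistance stays finite
\cite{Finkelstein,CCLM}. This divergence is still regarded as the
obstacle to predictions at zero temperature. Recent progress has come
from Hartree-Fock numerics, which find local moments and point to glassy
order \cite{ZhangFoster,ZFM}.

Chamon and Mucciolo \cite{CM} proposed that the flow ends in a
ferromagnet, a tendency seen earlier in finite systems \cite{AK}. Their
one-loop effective potential has a polarized saddle point for any
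triplet coupling $\gamma_0>0$. At weak coupling its spin splitting obeys
$\ln(1/\Delta\tau)\propto g/\gamma_0^2$, where $\tau$ is the elastic
time. Nayak and Yang \cite{NY} obtained a similar saddle, and a
large-$N$ limit in which it is exact. For spin-1/2 electrons, however,
these solutions lie beyond the length at which the couplings diverge.
Kirkpatrick and Belitz \cite{KB,BKMS} resummed the theory at large
triplet coupling into two integral equations, from which they obtained
the ferromagnetic critical behavior for $2<d<4$. We shall use the 2D
form of those equations.

It is useful to recall first how far the ordinary RG goes. Let $\nu$ be
the density of states per spin, $D$ the diffusion constant, $g=\nu D$,
$t=1/2\pi^2g$, and $l$ the logarithm of the length in units of the mean
free path. In the unitary class the singlet and triplet couplings
$\gamma_{s,t}=\Gamma_{s,t}/z$ obey \cite{Finkelstein,CCLM,BGM}
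\begin{align}
\frac{d\gamma_t}{dl}&=\frac t2(1+\gamma_t)(\gamma_t-\gamma_s),&
\frac{d\gamma_s}{dl}&=-\frac t2(1+\gamma_s)(\gamma_s+3\gamma_t),
\nonumber\\
\frac{d\ln z}{dl}&=\frac t2(\gamma_s+3\gamma_t),&
\frac{dt}{dl}&=t^2[f(\gamma_s)+3f(\gamma_t)],
\label{eq:RG}
\end{align}
with $f(\gamma)=1-(1+1/\gamma)\ln(1+\gamma)$. We fix bare couplings
$\gamma_t>0$ and $-1\le\gamma_s\le0$, and let the bare resistance $t_0$
tend to zero. In terms of $w=1/(1+\gamma_t)$ and $v=w(1+\gamma_s)<1$,
\begin{equation}
\frac{dw}{dl}=-\frac t2(1-v),\qquad
\frac{dv}{dl}=-2t\,v\,\frac{1-w}{w}.
\end{equation}
Both decrease. Since $f(\gamma_t)\simeq\ln w$ is integrable, $t$ changes
only by a finite factor, and $w$ vanishes at
\begin{equation}
l_{\rm RG}=\frac{A}{t_0},\qquad
A=2\int_0^{w_0}\frac{dw}{1-v(w)}\,\frac{t_0}{t(w)} .
\label{eq:A}
\end{equation}
The number $A$ depends only on the bare interactions. For a weak contact
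interaction, $\gamma_t=-\gamma_s=\gamma_0\ll1$, the flow begins as
$\gamma_t=\gamma_0e^{t_0l}$, so that $A=\ln(1/\gamma_0)+O(1)$. Near
$l_{\rm RG}$ one has $z\propto w^{-3}$, the product $t\gamma_t$ is no
longer small, and Eqs.~(\ref{eq:RG}) fail.

The electron-phonon problem suggests how to continue. There a slow boson
can renormalize the mass strongly while vertex corrections remain small,
and the renormalization disappears above the frequency of the boson
\cite{Migdal}. Here the slow boson is the paramagnon. (A related
large-$N$ treatment of a disordered 2D metal tuned to criticality is
given in Ref.~\cite{NBR}.) The diffusons that drive the instability at a
given length are $\gamma_t$ times faster than the paramagnons of that
length. They therefore feel the value that $z$ had earlier in the flow,
and never see it diverge.

In this paper we use this delay to solve the strong-coupling region for
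spin-1/2 electrons, with no large number of flavors. We show that the
paramagnet is unstable for any repulsion, locate the instability
[Eq.~(\ref{eq:Delta0})], and derive the energy of an arbitrary static
spin texture [Eqs.~(\ref{eq:functional}) and (\ref{eq:cov})] with
relative accuracy $1/\ln g$. We then show that the uniform saddle is not
the ground state. The approximations are controlled by power counting to
all orders of perturbation theory, with the usual assumption that the
sigma model is renormalizable. We do not claim mathematical rigor, and
we do not determine whether the final texture has a net moment.

We run Eqs.~(\ref{eq:RG}) until $t\ln(1/t)\ll w\ll1$ and then decouple
the triplet interaction with a vector field $\bm\phi$ in each replica:
\begin{equation}
S=\frac{\pi\nu}{4}\int d^2x\,\Tr\Big[D(\nabla Q)^2
-4\Big(z\hat\epsilon+\frac i2\bm\phi\cdot\bm\sigma\Big)Q\Big]
+\frac{\nu r}{4}\int d^2x\,dx_0\,\bm\phi^2+S_s .
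\label{eq:action}
\end{equation}
Here $Q^2=1$, $\hat\epsilon$ is the Matsubara frequency, $x_0$ is
imaginary time, $r=1/\Gamma_t$, and $S_s$ is the singlet interaction. We
take the temperature $T\to0$. Up to relative corrections $O(w)$, we have
$w=rz$ and the spin density is $\nu\bm\phi/2$. The paramagnon propagator
is $2V/\nu$, with
\begin{equation}
V^{-1}(k,\omega)=r+\frac{|\omega|}{Dk^2+z|\omega|}.
\end{equation}
Its characteristic frequency is $\omega_k=rDk^2$. That of a diffuson is
$Dk^2/z=\omega_k/w$.

For any static field $\bm\phi=\bD({\bf x})$, the matrix
$Q={\rm sgn}\,\hat\epsilon$ remains a saddle. Triplet fluctuations with
$\epsilon>0>\epsilon'$ and $\epsilon-\epsilon'=\omega$ have the kernel
$z\omega+\cL_{\bD}$, where
\begin{equation}
\cL_{\bD}=-D\nabla^2+i\bD\cdot{\bf J}
\end{equation}
and ${\bf J}$ are the spin-1 matrices. Among the $\omega/2\pi T$ such
pairs within a replica, the interaction acts only on the uniform
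combination, for which it replaces $z$ by $z+\Gamma_t$. Singlet
fluctuations within a replica do not feel $\bD$. The one-loop energy per
replica is thus
\begin{equation}
E_1=\int_0^\infty\frac{d\omega}{2\pi}\,
\Tr\ln\frac{(z+\Gamma_t)\omega+\cL_{\bD}}{z\omega+\cL_{\bD}} .
\label{eq:oneloop}
\end{equation}
Rescaling $\omega$ shows that the numerator contributes only a fraction
$w$ of the result, so we drop it. At second order in $\bD$ we find
\begin{equation}
\delta r(k)=-\frac{2}{\pi\nu}\int_0^\infty d\omega
\int\frac{d^2q}{(2\pi)^2}\,
\frac{1}{[z\omega+Dq^2][z\omega+D({\bf q}+{\bf k})^2]}
\simeq-t\int_{z\omega>Dk^2}\frac{d\omega}{z\,\omega}.
\label{eq:dr}
\end{equation}
For constant $z$ this gives $dr/dl=-2t/z$, the large-$\gamma_t$ limit of
Eqs.~(\ref{eq:RG}).

We now estimate the higher orders, beginning with graphs whose momenta
are all of the same order $k$. Eliminating $Q$ at tree level produces
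vertices with $p$ legs $\phi$. The Matsubara trace in such a vertex
vanishes unless the frequency changes sign along it. The vertex is
therefore at most proportional to its largest external frequency
$\omega$, and is bounded in order of magnitude by
\begin{equation}
\nu\,V^{-1}(k,\omega)\,(Dk^2)^{2-p}.
\label{eq:vertex}
\end{equation}
Other vertices contain a closed loop of diffusons, or of paramagnons
faster than the legs. Such a loop is cut off at the frequency $Dk^2/z$,
so these vertices are of order $\nu(t/z)(Dk^2)^{2-p}$. They also obey
the bound (\ref{eq:vertex}) as long as $w\gtrsim t$. We absorb
insertions with $p=2$ into $V$. The vertices then cancel all the
propagators except one per loop, and each additional loop costs
\begin{equation}
\frac{k^2}{\nu}\int\frac{d\omega\;V(k,\omega)}{(Dk^2+z|\omega|)^2}
\sim t\ln\frac1w
\label{eq:loop}
\end{equation}
per unit $l$. The large factor $1/r$ has dropped out.

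Closed loops can also join two replicas. The resulting vertices transfer
no frequency. They describe elastic scattering of paramagnons by
sample-specific fluctuations of $r$, whose size is $t/z$ \cite{NAL}.
They add a term of order $(t/z)^2/r$ to $dr/dl$. This is a relative
correction $O(t/w)$, and it carries no extra logarithm because there is
no frequency integral.

Next we consider subgraphs with momenta much larger than those of their
external lines. By dimensional analysis they generate four kinds of
terms that matter: $\bm\phi^2$, $(\nabla Q)^2$,
$\bm\phi\cdot\bm\sigma Q$, and functions of $Q$ without gradients. The
first is $r$. The second and third are renormalized at the rate
(\ref{eq:loop}). Such corrections converge for $d>2$ \cite{BKMS}, but in
2D they accumulate. They are nevertheless small, because only an
interval of $l$ shorter than $2w/t$ remains [see Eq.~(\ref{eq:dw})].
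Their total is $O(w\ln(1/w))$, so $D$ and $t$ may now be treated as
constants.

The terms without gradients cannot be dropped, since they compete with
$z\omega$ rather than with $Dk^2$. Integrating out one fast paramagnon
and one fast diffuson gives
\begin{equation}
\delta S=-\frac{\pi^2\nu T}{2}\sum_{\omega,a}U(\omega)\int d^2x\,
\Tr[I_\omega\sigma^aQ\,I_{-\omega}\sigma^aQ],\qquad
U(\omega)=\frac t2\int dl\,V(k,\omega),
\label{eq:exchange}
\end{equation}
where $I_\omega$ shifts the frequency within one replica and a sum over
replicas is implied. This adds $3\int_0^\epsilon U\,d\omega$ to
$z\epsilon$. For a slow mode of frequency $\omega$, the fast paramagnons
fall into three groups.

(i) Those with $\omega_k\gg\omega$ are instantaneous. They give the
usual local terms $\delta z=-\delta\Gamma_s=3U$ and $\delta\Gamma_t=U$,
the last of which is negligible next to Eq.~(\ref{eq:dr}).

(ii) Those with $\omega_k\ll\omega$ add only
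$O(tDk^2\ln(\omega/\omega_k))$ per unit $l$ to the inverse diffuson.
This decreases exponentially with $l$.

(iii) Those with $\omega_k\sim\omega$ occupy an interval of $l$ of order
one. They leave frequency-dependent corrections to $z$ and to the
interaction amplitudes, of size $t/r=z\cdot t/w$.

\noindent
The exchange of two paramagnons between two traces is also at most of
order $t/r$ per unit $l$, and it splits in the same way. Further loops
cost the factor (\ref{eq:loop}).

The outcome is that Eqs.~(\ref{eq:oneloop}) and (\ref{eq:dr}) remain
valid, up to relative corrections $O(t/w)$, if $z$ is replaced by a
function $z(\omega)$ built from group (i) alone. Together with
Eq.~(\ref{eq:exchange}), they are the 2D counterpart of the equations of
Refs.~\cite{KB,BKMS}. Let $\zeta(l)=z(\omega_k)$ with $k\propto e^{-l}$,
and $w=r\zeta$. The lower limit in Eq.~(\ref{eq:dr}) is the paramagnon
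frequency of an earlier scale $l_-$, fixed by
$w(l_-)e^{-2l_-}=e^{-2l}$. Hence
\begin{equation}
\frac{d\zeta}{dl}=\frac{3t}{2r(l)},\qquad
\frac{dr}{dl}=-\frac{2t}{\zeta(l_-)},\qquad
l=l_-+\frac12\ln\frac{1}{w(l_-)} .
\label{eq:delay}
\end{equation}
Using sharp limits of integration shifts the arguments by $O(1)$, which
is again a relative error $O(t/w)$.

The properties we need follow from a few inequalities. Since $\zeta$
increases,
\begin{equation}
\frac{dw}{dl}=\frac{3t}{2}-2t\,\frac{\zeta(l)}{\zeta(l_-)}\le-\frac t2 .
\label{eq:dw}
\end{equation}
Thus $w$ decreases, $l_-$ is a single-valued function of $l$, and both
$w$ and $r=w/\zeta$ vanish at a finite $l_c$. Let $l_*<l_c$ be the value
of $l_-$ at $l=l_c$, and put
\begin{equation}
\delta=l_c-l_*,\qquad z_*=\zeta(l_*),\qquad w_*=w(l_*)=e^{-2\delta}.
\end{equation}
Integrating $dr/dl$ from $l_*$ to $l_c$ gives
\begin{equation}
w_*=2t\int_{l_*}^{l_c}dl\,\frac{z_*}{\zeta(l_-)} .
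\label{eq:wstar}
\end{equation}
The integrand is at least one, so $w_*\ge2t\delta$. For $l\le l_*$ it
follows that
\begin{equation}
\frac{d\ln\zeta}{dl}=\frac{3t}{2w}\le\frac{3}{4\delta}.
\label{eq:slow}
\end{equation}
In the same range $l-l_-\le\delta$, so $\zeta(l)/\zeta(l_-)\le e^{3/4}$.
Taken at $l=l_*$, this bounds the integrand of Eq.~(\ref{eq:wstar}) from
above. Therefore
\begin{equation}
2t\delta\le w_*\le2e^{3/4}\,t\delta,\qquad
\delta=\frac12\ln\frac{1}{t\ln(1/t)}+O(1).
\label{eq:bounds}
\end{equation}
This is the source of control. The value of $z$ that governs the
instability is fixed at $l_*$, where the neglected corrections are of
order $t/w_*\le1/2\delta\simeq1/\ln g$.

To find $z_*$ and $l_c$, let $\eta=(t/w)\ln(1/w)$, which is at most of
order one for $l\le l_*$. There
$\zeta(l)/\zeta(l_-)=1+\frac34\eta+O(\eta^2)$, and so
\begin{equation}
\frac{dw}{dl}=-\frac t2\,[1+3\eta+O(\eta^2)+O(t/w)],\qquad
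\frac{d\ln\zeta}{d\ln w}=-3+O(\eta).
\end{equation}
Since $\int_{w_*}\eta\,dw/w=O(1)$, the second relation yields
\begin{equation}
z_*\sim w_*^{-3}\sim(g/\ln g)^3
\label{eq:zstar}
\end{equation}
up to a factor that depends on the bare interactions. In the first
relation, the leading term joins the ordinary flow and gives
$l_{\rm RG}$. The term $3\eta$ shifts $l_c$ by
$-6\int_{w_*}\ln(1/w)\,dw/w\simeq-12\delta^2$. The two error terms and
the last interval $l_c-l_*$ each contribute $O(\delta)$. The energy
scale of the instability, $\Delta_0\sim\tau^{-1}e^{-2l_c}$, is therefore
given by
\begin{equation}
\ln\frac{1}{\Delta_0\tau}
=4\pi^2A\,g_0-6\ln^2\frac{g_0}{\ln g_0}+O(\ln g_0),
\label{eq:Delta0}
\end{equation}
where $g_0$ is the bare conductance and $A$ is defined in
Eq.~(\ref{eq:A}).

Beyond $l_*$ we have $r\ge2t(l_c-l)/z_*$, and hence
\begin{equation}
\zeta(l)\le z_*\Big[1+\frac34\ln\frac{\delta}{l_c-l}\Big].
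\label{eq:zlate}
\end{equation}
Equations~(\ref{eq:slow}) and (\ref{eq:zlate}) show that
$z(\omega)=z_*[1+O(\delta^{-1}|\ln(\omega/\omega_*)|)]$ near the
frequency $\omega_*=\Delta_0/z_*$.

We can now write the energy of a static texture. We integrate out the
static components of $\bm\phi$ with $l<l_c-\ln\delta$, for which
$t/w\ll1$. They shift the coefficient of $\bD^2$ within the accuracy of
Eq.~(\ref{eq:Delta0}), and their nonlocal effects at the scale $l_c$ are
suppressed by $e^{-2\ln\delta}=\delta^{-2}$. The remaining components
define $\bD({\bf x})$. In Eq.~(\ref{eq:oneloop}), frequencies
$\omega\gg\omega_*$ contribute only to the local term $\bD^2$, and for
the others $z=z_*$. With $u=z_*\omega$, the disorder-averaged energy is
\begin{equation}
\bar E[\bD]=\frac{1}{z_*}\lim_{u_0\to\infty}\left\{
\frac{\ln(eu_0/\Delta_0)}{8\pi^2D}\int d^2x\,\bD^2
-\int_0^{u_0}\frac{du}{2\pi}\Tr\ln\frac{u+\cL_{\bD}}{u+\cL_0}\right\},
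\label{eq:functional}
\end{equation}
with relative corrections $O(1/\delta)$. The first term makes the
definition of $\Delta_0$ precise. For a uniform field, the eigenvalues
of $\cL_{\bD}$ are $Dq^2$ and $Dq^2\pm i\Delta$. Using
$\int_0^{u_0}du\int_0^\infty dy\,\ln[1+\Delta^2/(u+y)^2]
\to\Delta^2[\ln(u_0/\Delta)+3/2]$, we obtain
\begin{equation}
\frac{\bar E}{\rm area}=\frac{\Delta^2}{8\pi^2Dz_*}
\Big(\ln\frac{\Delta}{\Delta_0}-\frac12\Big).
\label{eq:potential}
\end{equation}
This has the Coleman-Weinberg form found at one loop in
Refs.~\cite{CM,NY}. Its minimum lies at $\Delta=\Delta_0$, with an
energy gain $\Delta_0^2/16\pi^2Dz_*$ per unit area.

The leading term of Eq.~(\ref{eq:Delta0}) is the position of the RG
pole, which has long served as an estimate of the magnetic scale. We
have shown that the saddle lies there, and that the first correction is
universal and raises $\Delta_0$ by more than any power of $g_0$. For a
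weak contact interaction the leading term gives
$\Delta_0\tau\approx(C\gamma_0)^{4\pi^2g_0}$, with $C$ a constant. This
is far larger than the value $\exp(-{\rm const}\cdot g_0/\gamma_0^2)$ of
the one-loop saddle.

The bound (\ref{eq:vertex}) fails only for the slowest fluctuations at
the last scale, those with $\omega\lesssim t\omega_*$. These are
semiclassical. Let us measure $\bm\phi$ in units of $\Delta_0$, lengths
in units of $\lambda_0=\sqrt{D/\Delta_0}$, and time in units of
$1/t\omega_*$. Both the static energy and the tree-level dynamical terms
then give an action proportional to $1/t$. Equivalently, an area
$\lambda_0^2$ carries the large spin $\nu\Delta_0\lambda_0^2/2=g/2$. To
leading order, the ground state is found by minimizing the static
energy.

We turn to the stability of the saddle. Let
$G_m(q)=(u+Dq^2+im\Delta)^{-1}$. To second order in a perturbation of
wave vector ${\bf k}$, the $\Tr\ln$ in Eq.~(\ref{eq:functional}) changes
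by the momentum integral of
${\rm Re}\,[G_1G_0|\delta\bD_\perp|^2+G_1G_1|\delta\Delta_\parallel|^2]$.
A Feynman parameter gives
\begin{equation}
\int_0^{u_0}\!du\int\!\frac{d^2q}{(2\pi)^2}\,
G_m({\bf q})G_{m'}({\bf q}+{\bf k})
=\frac{1}{4\pi D}\int_0^1ds\,
\ln\frac{u_0}{i\Delta[sm+(1-s)m']+s(1-s)Dk^2}.
\end{equation}
At $\Delta=0$ this yields $r(k)=(t/z_*)\ln(Dk^2/e\Delta_0)$, which
confirms that $\Delta_0$ is the scale at which $r$ vanishes. At
$\Delta=\Delta_0$ we find
\begin{gather}
\delta\bar E=\frac{1}{8\pi^2Dz_*}\int\frac{d^2k}{(2\pi)^2}
\left[\Phi_\perp|\delta\bD_\perp|^2
+\Phi_\parallel|\delta\Delta_\parallel|^2\right],\\
\Phi_\perp=\frac12\int_0^1ds\,\ln(1+s^2k^4\lambda_0^4),\qquad
\Phi_\parallel=1+\frac12\int_0^1ds\,\ln[1+s^2(1-s)^2k^4\lambda_0^4].
\nonumber
\end{gather}
Both kernels are positive for $k\ne0$, so the saddle is locally stable
on average. However, $\Phi_\perp\simeq k^4\lambda_0^4/6$ has no $k^2$
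term. A slow, small twist $\bD=\Delta_0(\sin\theta,0,\cos\theta)$ costs
only
\begin{equation}
\delta\bar E=\frac{D}{48\pi^2z_*}\int d^2x\,(\nabla^2\theta)^2 ,
\label{eq:meantwist}
\end{equation}
and the average spin stiffness vanishes. This is special to 2D. In $d$
dimensions diffusons produce a stiffness proportional to $\Delta^{d/2}$
\cite{BKMV}, but it comes from ${\rm Re}\,(i\Delta)^{d/2}$, which is zero
for $d=2$. The cancellation occurs separately in the numerator and the
denominator of Eq.~(\ref{eq:oneloop}), so it holds at one loop for any
$\gamma_t$. Microscopic gradient terms are of order $\Delta_0^2$ and are
exponentially smaller.

Sample-specific terms must therefore be kept. We write the energy of a
given sample as $\bar E+\xi$. The covariance of $\xi$ is the two-replica
part of the same Gaussian determinant, as in the theory of level
statistics \cite{AS}. Its expansion in small $\bD$ was used in
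Ref.~\cite{NAL} to study droplets in the paramagnet, but here we need it
at finite $\bD$. Modes joining different replicas have no interaction
ladder, so all $\omega/2\pi T$ frequency pairs contribute equally. Up to
terms that depend on only one of the two fields,
\begin{gather}
\overline{\xi[\bD]\,\xi[\bD']}=-\frac{1}{2\pi^2z_*^2}\,{\rm Re}
\int_0^\infty du\,u\,\Tr\ln(u+\cL_{\bD\bD'}),
\label{eq:cov}\\
\cL_{\bD\bD'}W=-D\nabla^2W
+\frac i2(\bD\cdot\bm\sigma\,W-W\,\bD'\cdot\bm\sigma),
\nonumber
\end{gather}
where $W$ is a $2\times2$ spin matrix. The $n$th cumulant requires $n-1$
loops and is suppressed by $t^{n-2}$, so $\xi$ is Gaussian. For a
uniform field its variance is proportional to the area. The extensive
gain in Eq.~(\ref{eq:potential}) therefore survives in a large sample,
and the paramagnet cannot be the ground state.

By spin rotation symmetry, the energy of a twist is even in $\theta$ and
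depends only on its gradients. Its leading variance is thus fixed by the
$k^2k'^2$ term of Eq.~(\ref{eq:cov}) for two uniform twists $\theta=kx$
and $\theta'=k'x$. In frames that rotate with the two fields,
\begin{equation}
\cL_{\bD\bD'}=D\Big[{\bf q}+\frac{\hat{\bf x}}{2}
(k\sigma_y-k'\sigma_y')\Big]^2+\frac{i\Delta_0}{2}(\sigma_z-\sigma_z'),
\end{equation}
where primed matrices act from the right. We use the basis that
diagonalizes $\sigma_y$ and $\sigma_y'$, and set $P_\pm=(k\pm k')/2$.
The diagonal entries of $u+\cL_{\bD\bD'}$ are then
$a_{1,3}=u+D({\bf q}\pm P_-\hat{\bf x})^2$ and
$a_{2,4}=u+D({\bf q}\pm P_+\hat{\bf x})^2$, and its determinant is
\begin{equation}
a_1a_2a_3a_4+\frac{\Delta_0^2}{4}(a_1+a_3)(a_2+a_4)
=a_1a_2a_3a_4\Big(1+\frac{\Delta_0^2}{X_+X_-}\Big).
\end{equation}
Here $X_-=2a_1a_3/(a_1+a_3)$ and $X_+=2a_2a_4/(a_2+a_4)$. The prefactor
is the zero-field determinant and drops out. With $Y=u+Dq^2$ and
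$c=Dq_x^2/Y$,
\begin{equation}
\ln\frac{X_\pm}{Y}=(1-4c)\frac{DP_\pm^2}{Y}
+\Big[4c-\frac{(1-4c)^2}{2}\Big]\frac{D^2P_\pm^4}{Y^2}+\dots
\end{equation}
The $k^2k'^2$ term of $\ln(1+\Delta_0^2/X_+X_-)$ is therefore
\begin{equation}
\frac{D^2k^2k'^2}{Y^2}\left\{\frac{F(1-F)}{4}(1-4c)^2
-\frac{3F}{4}\Big[4c-\frac{(1-4c)^2}{2}\Big]\right\},\qquad
F=\frac{\Delta_0^2}{Y^2+\Delta_0^2}.
\end{equation}
Setting $Dq^2=sY$ turns the measure $u\,du\,d^2q/(2\pi)^2$ into
$Y^2dY\,(1-s)\,ds/4\pi D$, with an average over the angle. The $s$
integral and the angular average give $1/3$ for both $4c$ and
$(1-4c)^2$. What remains is
$\int_0^\infty dY\,[F(1-F)/12-F/8]=-\pi\Delta_0/24$. For a slow twist we
conclude that
\begin{equation}
\overline{(\delta\xi)^2}=\frac{D\Delta_0}{192\pi^2z_*^2}
\int d^2x\,(\nabla\theta)^4 .
\label{eq:vartwist}
\end{equation}

Consider a twist with a fixed smooth profile, small amplitude
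$\theta_0$, and size $L$. In units of $\theta_0^2\Delta_0/z_*$, its
energy is a Gaussian variable with standard deviation of order
$\lambda_0/L$, by Eq.~(\ref{eq:vartwist}). Its mean is
$O(\lambda_0^2/L^2)+O(1/\delta)$, where the first term comes from
Eq.~(\ref{eq:meantwist}) and the second allows for the corrections to
Eq.~(\ref{eq:functional}). In the window
\begin{equation}
\lambda_0\ll L\ll\lambda_0\ln g
\end{equation}
the mean is negligible, and the twist lowers the energy with probability
tending to $1/2$. A large sample contains a finite density of such
twists. Thus the uniform ferromagnet lies below the paramagnet in
energy, but it is not even a local minimum.

These results bear on the choice between a ferromagnet and a spin glass
raised in Ref.~\cite{CM}. Frustration enters at the same order in $1/g$
as the energy that produces the magnetization, so it cannot be removed
by making the disorder weak. The problem is reduced to minimizing the
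classical functional $\bar E+\xi$, which we have not done. The two terms
are comparable at the scale $\lambda_0$, and the resulting variations of
$|\bD|$ can change the stiffness. Both a canted ferromagnet and a spin
glass remain possible.

Our solution also addresses the divergence of $z$, which
Refs.~\cite{CM,NY} expected magnetic order to stop. The power-law growth
in fact ends earlier, at $l_*$, because of retardation. By
Eq.~(\ref{eq:zlate}), $z$ gains at most a further factor of order
$\ln\ln g$ before the flow reaches the length $\lambda_0$.

We close with the range of validity. The resistance at $\lambda_0$ is
within a constant factor of $t_0$, so at large $g_0$ the magnetization
forms well before localization sets in. The expansion is asymptotic,
however, and $\ln g$ is not large in samples near the metal-insulator
crossover. Like other expansions of the sigma model, it also omits rare
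microscopic moments \cite{MSB}, whose density is non-perturbative in
$t$. Since $\Delta_0$ is itself exponentially small, such moments could
compete with the instability found here in a particular microscopic
model.

\end{document}
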